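# Locality of the Ising free energy without sparsity, up to the sharp spectral threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Ren proved that the Ising free energy is continuous under left convergence when the coupling matrix has spectral width less than 1, its rows have bounded $\ell^1$ norm, and the fields are bounded. We remove the sparsity assumption and replace the width condition by a weaker one-sided condition. At zero field the free energy is determined by the densities of Eulerian multigraphs. For uniformly integrable fields it is determined by truncated densities, and we show that the truncation cannot be omitted. We also prove that the threshold 1 is optimal, closing a gap of a factor 2. The positive results follow from a general theorem: for matrices of bounded operator norm, fast relaxation of Glauber dynamics implies locality.

## 1. Introduction

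### 1.1 Setting and known results

A weighted graph $G=(A,h)$ consists of a real symmetric $N\times N$ matrix $A$ and a vector $h\in\mathbb R^N$. Its Ising measure on $\{\pm1\}^N$ and its free energy are
$$\mu_{A,h}(\sigma)=Z^{-1}\exp\big(\tfrac12\sigma^\top A\sigma+h^\top\sigma\big),\qquad F(G)=N^{-1}\log Z .$$
We consider sequences $G_n$ of arbitrary sizes $N=N_n$ and usually omit the index $n$. We write $\|A\|$ for the $\ell^2$ operator norm and $\langle v\rangle=N^{-1}\sum_iv_i$. Products and functions of vectors are taken coordinatewise. The Euclidean and maximum norms are $|v|_2$ and $|v|_\infty$. For a sequence $x$ of possibly random vectors,
$$\|x\|_p=\limsup_n\big(\mathbb E\langle|x|^p\rangle\big)^{1/p}.$$
For a single vector the $\limsup$ is dropped.

Let $X$ be a finite connected multigraph, with loops allowed and with a root $o$. Given vectors $v=(v_a)_{a\in V(X)}$, put
$$\mathbf t(X;v)_i=\sum_{\substack{\phi:V(X)\to[N]\\ \phi(o)=i}}\ \prod_{ab\in E(X)}A_{\phi(a)\phi(b)}\prod_{a\in V(X)}(v_a)_{\phi(a)} .$$
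A *test graph* is such an $X$ together with integer exponents $d_a\ge0$. Set $\mathbf t_X=\mathbf t(X;(h^{d_a})_a)$ and $t(X,G)=\langle\mathbf t_X\rangle$. A sequence is *left-convergent* if every density $t(X,G_n)$ converges.

Left convergence is known to imply convergence of $F$ under Dobrushin-type conditions [BCKL] and for ferromagnets on locally tree-like graphs [DM]. Montanari and Ren [MR] proved the implication under three assumptions:

1. The spectrum of $A$ lies in a fixed interval of length less than 1.
2. $\|A\|_{\infty\to\infty}=O(1)$.
3. $|h|_\infty=O(1)$.

They showed that the constant 1 cannot be replaced by a constant larger than 2. They asked whether assumption 2 can be removed, and whether fast mixing can replace assumption 1.

For dense models, Fan, Misiakiewicz, Wang and Wen [FMWW] computed the free energy of orthogonally invariant matrices when $\|A\|<1/2$. At zero field their result extends to deterministic delocalized matrices. For Haar-distributed eigenvectors, a formula at all temperatures is given in the preprint [OAI].

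### 1.2 Results

Let $\Theta(A)$ be the matrix with zero diagonal and off-diagonal entries $\tanh A_{ij}$, and put
$$\theta(A)=\lambda_{\max}(\Theta(A)).$$
This parameter comes from Guo, Spielman and Zhang [GSZ]. As they observe, *spectral width at most 1 implies $\theta(A)\le1$.* Indeed, after a shift we have $0\preceq A\preceq I$. Then $\sum_{j\ne i}|A_{ij}-\tanh A_{ij}|\le(A^2)_{ii}\le A_{ii}$, so $\Theta(A)\preceq A\preceq I$ by diagonal dominance.

We also need truncated densities. Delete all bridges of a test graph $X$, and let $X_0$ be the component of the root. Each bridge at a vertex $a\in X_0$ leads to a smaller test graph $Y$, rooted at the other end of the bridge; write $Y\sim a$. Then
$$\mathbf t_X=\mathbf t\Big(X_0;\big(h^{d_a}\textstyle\prod_{Y\sim a}A\mathbf t_Y\big)_a\Big).$$
Define recursively
$$\hat{\mathbf t}_X=\mathbf t\Big(X_0;\big((\tanh h)^{d_a}\textstyle\prod_{Y\sim a}\tanh(A\hat{\mathbf t}_Y)\big)_a\Big),\qquad \hat t(X,G)=\langle\hat{\mathbf t}_X\rangle. \tag{1}$$
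Call $X$ *Eulerian* if all its degrees are even and all $d_a=0$. We use two modes of convergence.

- **(E)** $h_n=0$, and $t(X,G_n)$ converges for every Eulerian $X$.
- **(T)** $\lim_{M\to\infty}\|h\,1_{|h|>M}\|_1=0$, and $\hat t(X,G_n)$ converges for every test graph $X$.

Eulerian and truncated densities are bounded by $\|A\|^{|E(X)|}$ (Lemma 7). So for matrices of bounded norm they always converge along a subsequence.

**Theorem 1.** *Suppose that $\sup_n\|A_n\|<\infty$ and $\limsup_n\theta(A_n)\le1$. If (E) or (T) holds, then $F(G_n)$ converges. The limit depends only on the limits of the corresponding densities.*

This follows from a more general statement. Let $\nu_{s,\tau}$ be the law at time $\tau$ of heat-bath Glauber dynamics for $\mu_{sA,h}$, started from the uniform measure, with each site updated at rate one.

**Theorem 2.** *Theorem 1 remains true if the assumption on $\theta$ is replaced by*
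$$\lim_{\tau\to\infty}\limsup_n\frac1N\mathrm{KL}(\nu_{s,\tau}\,\|\,\mu_{sA,h})=0\quad\text{for every }s\in(0,1). \tag{M}$$

For example, (M) holds if, for each $s$, the measures $\mu_{sA_n,h_n}$ satisfy a modified log-Sobolev inequality with a constant independent of $n$.

To compare (T) with left convergence, let $\mathcal L$ be the span of the sequences $\mathbf t_X(G_n)$. Call $u\in\mathcal L$ *light* if $\|u\|_p=O(p)$ as $p\to\infty$. Call a left-convergent sequence *tame* if polynomials in light elements are $\|\cdot\|_2$-dense in $\mathcal L$.

**Proposition 3.** *A tame left-convergent sequence with $\sup_n\|A_n\|<\infty$ satisfies (T).*

Under assumptions 2 and 3 of [MR], each $|\mathbf t_X|_\infty$ is bounded, as one sees by summing along a spanning tree of $X$. Every element of $\mathcal L$ is then light. Hence Theorem 1 contains the theorem of [MR]. Their uniform formulation extends as well.

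**Corollary 4.** *Fix $C$, and consider weighted graphs of all sizes with $\|A\|\le C$ and $\theta(A)\le1$. Then $F$ is a uniform limit of polynomials in*

- *the Eulerian densities, on the subclass $h=0$;*
- *the truncated densities, on the subclass $\langle h^2\rangle\le C$;*
- *the ordinary densities, on the subclass $\|A\|_{\infty\to\infty},|h|_\infty\le C$.*

The range is larger even for sparse graphs. For a near-Ramanujan signing of a $k$-regular graph with weights $\pm\beta$, [MR] covers $\beta<1/(4\sqrt{k-1})$, while Theorem 1 covers $\tanh\beta\le1/(2\sqrt{k-1})$.

Neither the threshold nor the truncation can be dispensed with.

**Theorem 5.** *Let $\varepsilon>0$.*

*(a) There are zero-field, bounded-degree sequences $G_n,G_n'$ with the same left limit and with $\limsup F(G_n)<\liminf F(G_n')$, whose spectra are as follows. The spectrum of $A_n$ lies in $[0,1]$. So does that of $A_n'$, except for a single eigenvalue in $(1,1+\varepsilon]$. Moreover $\theta(A_n')\le1+\varepsilon$.*

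*(b) There are two sequences with $\|A\|\le\varepsilon$ and $|h|_\infty\le\varepsilon$ that have the same left limit and different limiting free energies.*

So assumption 2 of [MR] can simply be deleted at zero field. With a field, deleting it gives a false statement, and truncation repairs that statement.

Finally, we extend the zero-field result of [FMWW] for deterministic matrices from $\|A\|<1/2$ to $\lambda_{\max}(A)\le1$.

**Corollary 6.** *Let $N\to\infty$, $\|A\|=O(1)$ and $\limsup\lambda_{\max}(A)\le1$. Suppose that the empirical spectral law converges to a law $\rho$ of mean zero, and that for every fixed $k$,*
$$\max_{i,j}\big|(A^k)_{ij}-\delta_{ij}N^{-1}\operatorname{Tr}A^k\big|\le N^{-1/2+o(1)}. \tag{2}$$
*Then*
$$F(A,0)\to\log2+\frac12\inf_{z>\max\operatorname{supp}\rho}\Big\{z-1-\int\log(z-x)\,\rho(dx)\Big\}. \tag{3}$$

For example, let $U$ be symmetric and orthogonal with entries $O(N^{-1/2})$. This includes the sine matrix of Marinari, Parisi and Ritort [MPR] and normalized symmetric Hadamard matrices. For all $|\beta|\le1$ we obtain
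$$F(\beta U,0)\to\log2+\frac14\Big(\sqrt{1+4\beta^2}-1-\log\frac{1+\sqrt{1+4\beta^2}}2\Big).$$

### 1.3 Method

As in [MR] and [FMWW], we compute the energy by running a dynamics for a bounded time and then integrate over the temperature. There are two new steps.

Section 3 proves a gradient estimate for Glauber dynamics that involves only $\|A\|$. It lets us discretize Glauber dynamics directly, so no reduction to a log-concave measure is needed.

Section 4 approximates the discretized dynamics by polynomials. Sparsity enters [MR] at this point, because $A$ need not be bounded on $\ell^p$. We approximate in Gaussian Sobolev norms that measure the Jacobian in Schatten classes. In these norms $A$ acts boundedly on centered random vectors.

From now on $C\ge\sup_n\|A_n\|$.

## 2. Graph sums

We use a theorem of Mingo and Speicher [MS, Theorem 6]. If a connected bridgeless multigraph carries a complex $N\times N$ matrix on each edge, then the sum over all vertex labelings of the product of the corresponding entries has modulus at most $N$ times the product of the operator norms.

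**Lemma 7.** *Let $X$ be connected and bridgeless with $q$ vertices, and let $c=\|A\|^{|E(X)|}$. For complex vectors $v_a$,*
$$|\mathbf t(X;v)|_\infty\le c\prod_a|v_a|_\infty,\qquad \|\mathbf t(X;v)\|_2\le c\prod_a\|v_a\|_{2q}.$$

*Proof.* Regard the vertex weights as diagonal matrices on loops. Then $\sum_i|\mathbf t(X;v)_i|^{2k}$ is the graph sum of $2k$ copies of $X$ glued at the root, half of them with conjugated weights. This graph is bridgeless, so the sum is at most $N(c\prod_a|v_a|_\infty)^{2k}$. Letting $k\to\infty$ gives the first bound.

The form $\langle\mathbf t(X;v)\rangle$ does not depend on the root. It is therefore bounded by $c\|v_a\|_1\prod_{b\ne a}|v_b|_\infty$ for each $a$. By the multilinear Riesz–Thorin theorem it is bounded by $c\prod_a\|v_a\|_{p_a}$ whenever $\sum_a1/p_a=1$. Multiply the root weight by a test vector $u$ with $\|u\|_2=1$. Hölder's inequality and duality give the second bound. ∎

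Connected Eulerian graphs are bridgeless, so the lemma applies to them.

**Proof of Proposition 3.** The space $\mathcal L$ is an algebra, closed under multiplication by $A$ and under the maps $\mathbf t(X;\cdot)$. The average of each of its elements converges. In particular all norms $\|\cdot\|_p$ are finite on $\mathcal L$, and $h$ is uniformly integrable. Let $\mathcal K$ be the $\|\cdot\|_2$-closure of $\mathcal L$. It is closed under $A$, and its elements have convergent averages.

*Claim: if $v\in\mathcal K$, $f$ is bounded and Lipschitz, and $2\le p<\infty$, then $f(v)$ is a $\|\cdot\|_p$-limit of elements of $\mathcal L$.*

We have $\|f(v)-f(w)\|_p^p\le c_{f,p}\|v-w\|_2^2$. By tameness we may therefore assume $v=Q(u_1,\dots,u_r)$, with $Q$ a polynomial and the $u_j$ light. The mixed moments of the joint empirical law of the $u_j$ converge. By lightness, any subsequential limit $\pi$ of this law has an exponential moment, so it is determined by its moments. Hence the empirical averages of continuous functions of polynomial growth converge to their $\pi$-integrals.

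Polynomials are dense in $L^p(\pi)$. Indeed, if $\psi\in L^{p'}(\pi)$ annihilates them, then the Fourier transform of $\psi\pi$ is analytic near $\mathbb R^r$ and has zero Taylor series at the origin. Approximating $f\circ Q$ in $L^p(\pi)$ proves the claim.

We now show $\hat{\mathbf t}_X\in\mathcal K$ by induction along (1). The vectors $h$ and $A\hat{\mathbf t}_Y$ lie in $\mathcal K$. By the claim and Hölder's inequality, each vertex weight in (1) is a $\|\cdot\|_p$-limit of elements of $\mathcal L$, for every $p$. The second bound of Lemma 7 gives $\hat{\mathbf t}_X\in\mathcal K$. ∎

## 3. Discretizing Glauber dynamics

Fix any $h$ and a symmetric matrix $J$ with zero diagonal and $\|J\|\le\kappa$. Let $\sigma^i$ be $\sigma$ with spin $i$ flipped. Define $\partial_if$ by $f(\sigma^i)=f(\sigma)-2\sigma_i\partial_if(\sigma)$; it does not depend on $\sigma_i$. Put
$$\ell_j=h_j+(J\sigma)_j,\qquad m_j=\tanh\ell_j,\qquad c_j=\tfrac12(1-\sigma_jm_j).$$
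The Glauber generator for $\mu_{J,h}$ is
$$Lf=\sum_jc_j\,\big(f(\sigma^j)-f(\sigma)\big)=\sum_j(m_j-\sigma_j)\,\partial_jf .$$
Let $P_\tau=e^{\tau L}$. The next lemma is a pointwise estimate of Bakry–Émery type, valid at every temperature. An integrated estimate at high temperature appears in [Wan].

**Lemma 8.** *With $\Lambda=\kappa+\kappa^2+2\kappa^2e^{4\kappa}$, we have $\max_\sigma|\nabla P_\tau f|_2\le e^{\Lambda\tau}\max_\sigma|\nabla f|_2$.*

*Proof.* Write $f_i=\partial_if$, $f_{ij}=\partial_i\partial_jf$ and
$$b_{ij}=\partial_im_j=-\tfrac12\sigma_i\big[\tanh(\ell_j-2\sigma_iJ_{ij})-\tanh\ell_j\big].$$
Since $|\tanh''|\le1$, we have $|b_{ij}-J_{ij}\operatorname{sech}^2\ell_j|\le J_{ij}^2$. The matrix $(J_{ij}^2)$ has row and column sums at most $\kappa^2$. Hence
$$\|(b_{ij})\|\le\kappa+\kappa^2. \tag{4}$$
Clearly $|b_{ij}|\le|J_{ij}|$. Also $\log\operatorname{sech}^2$ is 2-Lipschitz and $\operatorname{sech}^2\ell_j=4c_j(1-c_j)$, so $|b_{ij}|\le4e^{4\kappa}c_j|J_{ij}|$. Multiplying these two bounds and summing gives
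$$\sum_jb_{ij}^2/c_j\le4\kappa^2e^{4\kappa}. \tag{5}$$

The product rule $\partial_i(uv)=u\,\partial_iv+(\partial_iu)\,v(\sigma^i)$ gives
$$\partial_iLf=Lf_i-f_i+\sum_jb_{ij}(f_j-2\sigma_if_{ij}).$$
Also $L(u^2)-2uLu=4\sum_jc_j(\partial_ju)^2$. Therefore
$$L|\nabla f|_2^2-2\nabla f\cdot\nabla Lf=2|\nabla f|_2^2-2\sum_{i,j}b_{ij}f_if_j+\sum_{i,j}\big(4c_jf_{ij}^2+4\sigma_ib_{ij}f_if_{ij}\big).$$
Each term of the last sum is at least $-b_{ij}^2f_i^2/c_j$. By (4) and (5), the right side is at least $-2\Lambda|\nabla f|_2^2$. It follows that $u\mapsto e^{2\Lambda u}P_u|\nabla P_{\tau-u}f|_2^2$ is nondecreasing on $[0,\tau]$. Compare its values at the endpoints. ∎

Given $\eta>0$, define a process $Y$ with frozen fields. During $[k\eta,(k+1)\eta]$, each site $j$ is resampled at rate one from the law on $\{\pm1\}$ with mean $m_j(Y_{k\eta})$.

**Lemma 9.** *For $\tau\in\eta\mathbb N$,*
$$|\mathbb Ef(Y_\tau)-\mathbb EP_\tau f(Y_0)|\le2\kappa\tau e^{\Lambda\tau}\sqrt{\eta N}\,\max_\sigma|\nabla f|_2 .$$

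*Proof.* For $k\eta<u<(k+1)\eta$, subtracting the two generators gives
$$\frac d{du}\mathbb E\,(P_{\tau-u}f)(Y_u)=\mathbb E\big[(m(Y_{k\eta})-m(Y_u))\cdot\nabla P_{\tau-u}f(Y_u)\big].$$
Moreover $\mathbb E|m(Y_{k\eta})-m(Y_u)|_2^2\le\kappa^2\,\mathbb E|Y_{k\eta}-Y_u|_2^2\le4\kappa^2\eta N$. Apply Cauchy–Schwarz and Lemma 8, and integrate over $u$. ∎

## 4. Iterations driven by Gaussian noise

Assume (E) or (T). Let $g=(g^0,g^1,\dots)$ be independent standard Gaussian vectors in $\mathbb R^N$. In this section a *vector* is a sequence, indexed by $n$, of $\mathbb R^N$-valued functions of $g$. It is *bounded* if $|x|_\infty$ is bounded uniformly in $n$ and $g$. It is *odd* if $x(-g)=-x(g)$.

**Proposition 10.** *There is a $\|\cdot\|_1$-closed linear space $\mathcal R$ of vectors with the following properties.*

- **(R1)** *$\mathbb E\langle x\rangle$ converges for every $x\in\mathcal R$.*
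- **(R2)** *If $x\in\mathcal R$ and $f:\mathbb R\to\mathbb R$ is Lipschitz, then $f(x)\in\mathcal R$. If $x,y\in\mathcal R$ and $x$ is bounded, then $xy\in\mathcal R$.*
- **(R3)** *$\mathcal R$ contains $\mathbf 1$, $h$, $(A_{ii})_i$ and every $g^k$.*
- **(R4)** *If $x\in\mathcal R$ is bounded, and in case (E) also odd, then $Ax\in\mathcal R$.*

The proof has three steps.

### Step 1. Polynomial vectors

In case (E), let $\mathcal D$ be the span of the $\mathbf t_X$ with $X$ Eulerian. In case (T), let $\mathcal D$ be the span of all the $\hat{\mathbf t}_X$. Gluing graphs at their roots shows that $\mathcal D$ is an algebra. Its elements are deterministic, are bounded by Lemma 7, and have convergent averages. It contains $\mathbf 1$ and $(A_{ii})_i$.

In case (T) we also have
$$\mathbf t(X;v)\in\mathcal D\quad\text{if $X$ is bridgeless and all }v_a\in\mathcal D. \tag{6}$$
By multilinearity it suffices to take $v_a=\hat{\mathbf t}_{X_a}$. Gluing the root of $X_a$ to $a$ creates no new bridge, so (6) follows from (1).

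Define a linear operator on vectors by
$$Sx=\begin{cases}\frac12A\,\big(x(g)-x(-g)\big)&\text{in case (E)},\\ A\,(x-\mathbb Ex)&\text{in case (T)}.\end{cases}$$
In both cases $\mathbb ESx=0$ and $\|Sx\|_2\le C\|x\|_2$. Let $\mathcal P$ be the smallest algebra that contains $\mathcal D$ and all the $g^k$ and is closed under $S$.

**Lemma 11.** *If $x\in\mathcal P$, then $\mathbb Ex\in\mathcal D$.*

*Proof.* We use Wick products ${:}\xi_1\cdots\xi_r{:}$ of centered jointly Gaussian variables [Jan, Chapter 3]. Such a product has the parity of $r$, and it has mean zero if $r\ge1$. The product of two Wick products is a sum over partial matchings between their factors. Each matched pair contributes its covariance, and the unmatched factors form a single Wick product.

A *diagram* consists of a rooted connected multigraph $X$, weights $v_a\in\mathcal D$, and a finite list of *legs* $(a_l,k_l)$, with $a_l\in V(X)$ and $k_l\ge0$. Its value is the vector with $i$-th coordinate
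$$\sum_{\phi(o)=i}\ \prod_{ab\in E(X)}A_{\phi(a)\phi(b)}\prod_a(v_a)_{\phi(a)}\ {:}\prod_lg^{k_l}_{\phi(a_l)}{:}\,.$$
Call a diagram *admissible* under the following condition.

- In case (E): all $v_a=\mathbf 1$, and at every non-root vertex the degree plus the number of legs is even.
- In case (T): every bridge has a leg on its far side, meaning the side that does not contain the root.

Let $\mathcal W$ be the span of the values of admissible diagrams. It contains $\mathcal D$ and the $g^k$. We check three properties.

*$\mathcal W$ is an algebra.* We have $\mathbb Eg^k_ig^{k'}_j=\delta_{kk'}\delta_{ij}$. So the product of two diagrams $X_1,X_2$ is a sum of diagrams $X'$, each obtained as follows. Glue the roots, match some legs of $X_1$ with legs of $X_2$, identify the vertices of matched legs, and delete those legs. The weights of identified vertices are multiplied.

In case (E) the parity condition survives, because legs are deleted in pairs at a common vertex. In case (T), let $e$ be a bridge of $X'$, coming from $X_1$, say. Then $e$ was a bridge of $X_1$, so it had a leg on its far side. If that leg had been matched, the far side would be joined to the root through $X_2$, and $e$ would not be a bridge of $X'$. So the leg survives on the far side of $e$.

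*$\mathcal W$ is closed under $S$.* In case (T), $S$ kills a diagram without legs. On any other diagram it attaches a new root by a bridge, and this bridge has a leg on its far side. In case (E), $S$ kills a diagram with an even number of legs. If the number of legs is odd, then by the handshake identity the degree plus the number of legs at the root is odd. Attaching a new root by an edge makes it even.

*Expectations of elements of $\mathcal W$ lie in $\mathcal D$.* A diagram with legs has mean zero. An admissible diagram without legs is Eulerian in case (E). In case (T) it is bridgeless, and (6) applies.

Thus $\mathcal P\subset\mathcal W$, and the lemma follows. ∎

### Step 2. Sobolev norms

Call a vector *smooth* if it is a $C^1$ function of a fixed finite number of the $g^k$ and if, for each $n$, it and its Jacobian $Dx$ have polynomial growth. For $p\ge2$ put
$$[x]_p=\limsup_n\Big(\mathbb E\,\frac1N\operatorname{Tr}\big[(Dx\,Dx^\top)^{p/2}\big]\Big)^{1/p},\qquad \mathsf N_p(x)=\|x\|_p+[x]_p .$$
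The inequalities in this step hold for each fixed $n$, before taking the $\limsup$.

We have $D(xy)=\operatorname{diag}(x)Dy+\operatorname{diag}(y)Dx$. Hölder's inequality for Schatten norms therefore gives
$$\mathsf N_p(xy)\le\mathsf N_{2p}(x)\,\mathsf N_{2p}(y). \tag{7}$$

If $\mathbb Ey=0$, the Gaussian $L^p$ Poincaré inequality [Pis, Theorem 2.2] gives $\mathbb E|y_i|^p\le(2\sqrt p)^p\,\mathbb E|\nabla y_i|_2^p$. The numbers $|\nabla y_i|_2^2$ are the diagonal entries of $Dy\,Dy^\top$. By Jensen's inequality, $\sum_i|\nabla y_i|_2^p\le\operatorname{Tr}[(Dy\,Dy^\top)^{p/2}]$. Hence
$$\|y\|_p\le2\sqrt p\,[y]_p\qquad\text{if }\mathbb Ey=0. \tag{8}$$
Since $[Sx]_p\le C[x]_p$, we obtain
$$\mathsf N_p(Sx)\le C(1+2\sqrt p)\,\mathsf N_p(x). \tag{9}$$

All the $\mathsf N_p$ are finite on $\mathcal D$ and on the $g^k$. By (7) and (9) they are finite on $\mathcal P$. Let $\overline{\mathcal P}$ be the set of smooth vectors that are $\mathsf N_p$-limits of elements of $\mathcal P$ for every $p$. By (7) and (9) again, it is an algebra closed under $S$.

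Let $\mathcal B$ consist of the bounded $x\in\overline{\mathcal P}$ for which the operator norm $\|Dx\|$ is bounded uniformly in $n$ and $g$. This is an algebra containing $\mathcal D$. **Define $\mathcal R$ to be the $\|\cdot\|_1$-closure of $\mathcal B$.**

**Lemma 12.** *$\mathcal R$ contains every $g^k$, and it contains $Sx$ for every $x\in\mathcal B$.*

*Proof.* Each of these vectors $y$ lies in $\overline{\mathcal P}$, is centered, and satisfies $\|Dy\|\le c$ for a constant $c$. By (8), for all $j\ge1$ and uniformly in $n$,
$$\|y^j\|_p\le(2c\sqrt{jp})^j,\qquad [y^j]_p\le jc\,(2c\sqrt{jp})^{j-1}.$$
After division by $j!$ these bounds are summable. So for $0<\delta\le1$ the Taylor series of $\sin(\delta y)$ converges in every $\mathsf N_p$, and $\sin(\delta y)\in\mathcal B$. Finally,
$$\|y-\delta^{-1}\sin(\delta y)\|_1\le\delta^2\|y\|_3^3/6\to0\quad\text{as }\delta\to0. \qquad∎$$

### Step 3. Verification of (R1)–(R4)

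**(R1)** This holds on $\mathcal P$ by Lemma 11, and it passes to $\|\cdot\|_1$-limits.

**(R2)** Approximate $x$ by $w\in\mathcal B$, and approximate $f$ uniformly on the range of $w$ by a polynomial $Q$. Then $Q(w)\in\mathcal B$ approximates $f(x)$. For the product $xy$, first replace $y$ by a nearby element of $\mathcal B$, and then do the same for $x$.

The same argument gives one more fact. Suppose $x\in\mathcal R$ and $|x|_\infty\le M$, and let $f_M$ be the projection of $\mathbb R$ onto $[-M,M]$. Then $\|x-f_M(w)\|_2^2\le2M\|x-w\|_1$. Hence
$$\text{every bounded }x\in\mathcal R\text{ is a }\|\cdot\|_2\text{-limit of elements of }\mathcal B. \tag{10}$$

**(R3)** Only $h$ in case (T) remains. Let $v$ be either $h$ or $A\hat{\mathbf t}_X$. By (1), $\tanh v\in\mathcal D$. Since $f_M(v)$ is a Lipschitz function of $\tanh v$, it lies in $\mathcal R$. Also $\|v-f_M(v)\|_1\to0$ as $M\to\infty$. For $h$ this is an assumption, and for $A\hat{\mathbf t}_X$ it follows from $\|A\hat{\mathbf t}_X\|_2<\infty$. So in case (T) we have both $h\in\mathcal R$ and $A\mathcal D\subset\mathcal R$.

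**(R4)** By (10) and Lemma 12, $Sx\in\mathcal R$. In case (E), $Ax=Sx$. In case (T), $Ax=Sx+A\,\mathbb Ex$. By (10) and Lemma 11, $\mathbb Ex$ is a $\|\cdot\|_2$-limit of elements of $\mathcal D$. Since $A\mathcal D\subset\mathcal R$ and $\|A\|\le C$, we get $A\,\mathbb Ex\in\mathcal R$.

This proves Proposition 10. ∎

## 5. Proofs of the locality theorems

### Proof of Theorem 2

Put $f(\sigma)=\sigma^\top A\sigma/(2N)$ and $e_n(s,\tau)=\mathbb E_{\nu_{s,\tau}}f$. We first show that $e_n(s,\tau)$ converges for all $s\in(0,1)$ and $\tau>0$. This part does not use (M).

Let $J=s(A-\operatorname{diag}A)$. Then $\mu_{J,h}=\mu_{sA,h}$, $\|J\|\le2C$, and $|\nabla f|_2\le2C/\sqrt N$. Take $Y_0$ uniform. By Lemma 9,
$$|e_n(s,\tau)-\mathbb Ef(Y_\tau)|=O_{C,\tau}(\sqrt\eta)$$
uniformly in $n$. It therefore suffices to prove that $\mathbb Ef(Y_\tau)$ converges for each fixed $\eta$ with $\tau\in\eta\mathbb N$.

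The chain $y^k=Y_{k\eta}$ can be realized as
$$y^0=\operatorname{sgn}g^0,\qquad y^{k+1}=(1-\chi^k)\,y^k+\chi^k\operatorname{sgn}\big(\tanh(h+Jy^k)+U^k\big).$$
Here $U^k=\operatorname{erf}(g^{2k+1}/\sqrt2)$ has coordinates uniform on $[-1,1]$. The vector $\chi^k=\frac12(1+\operatorname{sgn}(r-|g^{2k+2}|))$ marks the updated sites, with $r$ chosen so that $\mathbb E\chi^k_i=1-e^{-\eta}$.

If $x\in\mathcal R$ has coordinates with uniformly bounded densities, then $\operatorname{sgn}x\in\mathcal R$, because it is the $\|\cdot\|_1$-limit of $\tanh(Mx)$ as $M\to\infty$. This applies to each sign above, since $U^k$ is independent of $y^k$. If $h=0$, every $y^k$ is odd. So (R2)–(R4) and induction give $y^k\in\mathcal R$ and $y^k\,(Ay^k)\in\mathcal R$. By (R1), $\mathbb Ef(y^k)$ converges. Write $e(s,\tau)=\lim_ne_n(s,\tau)$ and $e(s)=\limsup_{\tau\to\infty}e(s,\tau)$.

Now let $\Phi_n(s)=F(sA_n,h_n)$. These functions are $C/2$-Lipschitz, and $\Phi_n(0)=\langle\log2\cosh h\rangle$ converges by (R1)–(R3). For every probability measure $\nu$, with Shannon entropy $H(\nu)$,
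$$\Phi_n(s)=s\,\mathbb E_\nu f+N^{-1}\big(\mathbb E_\nu h^\top\sigma+H(\nu)+\mathrm{KL}(\nu\,\|\,\mu_{sA,h})\big).$$
Apply this at $s$ and at $s'$, both times with $\nu=\nu_{s,\tau}$. This gives
$$\Phi_n(s')\ge\Phi_n(s)+(s'-s)\,e_n(s,\tau)-N^{-1}\mathrm{KL}(\nu_{s,\tau}\,\|\,\mu_{sA,h}).$$
Let $\Phi$ be any subsequential uniform limit of $\Phi_n$ on $[0,1]$. Pass to the limit in $n$, and then let $\tau\to\infty$ along a sequence that realizes $e(s)$. By (M),
$$\Phi(s')\ge\Phi(s)+(s'-s)\,e(s)\qquad\text{for all }s'\in[0,1].$$
So $\Phi'=e$ almost everywhere, and $\Phi$ does not depend on the subsequence. By the Arzelà–Ascoli theorem, $F(G_n)=\Phi_n(1)$ converges.

If two sequences satisfy the hypotheses with the same limiting densities, then so does the sequence that interleaves them. Their limits therefore agree. ∎

### Proof of Theorem 1

We verify (M). Let $E_i$ be the kernel that resamples spin $i$ from $\mu$. We say that $\mu$ satisfies *approximate tensorization* with constant $K$ if, for all $\nu$,
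$$\mathrm{KL}(\nu\|\mu)\le K\sum_i\big[\mathrm{KL}(\nu\|\mu)-\mathrm{KL}(\nu E_i\|\mu)\big].$$
We use two known results.

**(A)** [GSZ, Theorem 3]. If $\theta(B)<1$, then for every field $h$ and every function $f$, the measure $\mu=\mu_{B,h}$ satisfies
$$(1-\theta(B))\operatorname{Var}_\mu f\le\sum_i\mathbb E_\mu\operatorname{Var}_\mu\big(f\mid(\sigma_j)_{j\ne i}\big).$$

**(B)** [CCYZ, Theorem 3.21], building on [CE]. Let $B\succeq0$. Suppose that for all $u\in[0,1]$ and all fields $h$, the covariance matrix of $\mu_{uB,h}$ is at most $\gamma$ times its own diagonal. Then every $\mu_{B,h}$ satisfies approximate tensorization with constant $e^{\gamma\|B\|}$.

To combine them we must control $\theta$ along the segment from $0$ to $A$.

**Lemma 13.** *Under the assumptions of Theorem 1, for each $s\in(0,1)$ there is $\delta>0$ such that $\theta(uA_n)\le1-\delta$ for all $u\in[0,s]$ and all large $n$.*

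*Proof.* Consider $\varphi_s(z)=\tanh(s\operatorname{artanh}z)$ on $\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$. The function $\operatorname{artanh}$ maps this domain onto the strip $|\operatorname{Im}w|<\pi/2$ and preserves the sign of the imaginary part. Hence $\varphi_s$ is odd, holomorphic and bounded, and $\operatorname{Im}\varphi_s(x+i0)>0$ for real $|x|>1$. Pushing Cauchy's contour onto the two slits shows that its Taylor coefficients are
$$a_k=\frac1\pi\int_{|x|>1}\frac{\operatorname{Im}\varphi_s(x+i0)}{x^{k+1}}\,dx\qquad(k\ge1).$$
Thus $a_k>0$ for odd $k$ and $a_k=0$ for even $k$. Also $\sum_ka_k=\varphi_s(1^-)=1$.

Write $\Theta=\Theta(A)$ and $\theta=\theta(A)\ge0$, and let $\Theta^{\circ k}$ be the entrywise power. Then
$$\Theta(sA)=\sum_{k\text{ odd}}a_k\Theta^{\circ k}.$$
The Schur product theorem, applied to $\theta I-\Theta\succeq0$, gives $\Theta^{\circ k}\preceq\theta^kI$ for odd $k$. The absolute row sums of $\Theta^{\circ k}$ are at most $C^2(\tanh C)^{k-2}$ for $k\geq 2$, and this is at most $1/2$ for $k\ge k_0(C)$. Therefore
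$$\limsup_n\theta(sA_n)\le1-\tfrac12\sum_{k\ge k_0}a_k<1.$$
The same expansion shows that $\theta(rB)\le\theta(B)$ for $r\in[0,1]$ whenever $\theta(B)\le1$. Apply this with $B=sA_n$. ∎

Fix $s$ and let $B=s(A+CI)\succeq0$. Adding a multiple of $I$ changes neither $\theta$ nor the Ising measure. By Lemma 13 and (A) applied to linear functions, the hypothesis of (B) holds with $\gamma=1/\delta$ for large $n$. So $\mu=\mu_{sA,h}$ satisfies approximate tensorization with $K=e^{2C/\delta}$.

We have $L=\sum_i(E_i-I)$, so convexity of relative entropy gives
$$\frac d{d\tau}\mathrm{KL}(\nu_{s,\tau}\|\mu)\le-K^{-1}\mathrm{KL}(\nu_{s,\tau}\|\mu).$$
The initial relative entropy is at most $N(C+2\langle|h|\rangle)=O(N)$. This proves (M), and Theorem 2 applies. ∎

*Remark.* For spectral width at most 1, one can avoid (A), (B) and Lemma 13. In that case $\mu_{sA,h}$ satisfies approximate tensorization with $K=1/(1-s)$ by [Lee, Theorem 4.1].

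### Proof of Corollary 4

On each of the three classes, each of the countably many relevant densities is bounded. These densities map the class into a compact metrizable product of intervals. By Theorem 1, together with Proposition 3 for the third class, $F$ converges along every sequence whose image converges. Hence $F$ factors through a continuous function on the closure of the image. The Stone–Weierstrass theorem finishes the proof. ∎

## 6. Proof of Theorem 5

Let $\mathsf H(x)$ be the entropy of a spin with mean $x$. Then $\mathsf H''\le-1$, and $\mathsf H(x)=\log2-x^2/2+O(x^4)$. For each attainable $x$, the number of configurations of $m$ spins with mean $x$ lies between $e^{m\mathsf H(x)}/(m+1)$ and $e^{m\mathsf H(x)}$.

### Part (a)

We combine the comparison of bipartite and non-bipartite graphs from [MR] with near-critical cliques. Similar gadgets are used to prove computational hardness in [GKK, GSV].

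By [LPS] there are 6-regular graphs $\Gamma_n$ with girth tending to infinity whose eigenvalues, apart from the simple eigenvalue 6, lie in $[-2\sqrt5,2\sqrt5]$. Let $\Gamma_n'$ be the bipartite double cover of $\Gamma_n$. Its eigenvalues are those of $\Gamma_n$ together with their negatives.

Fix $0<\eta\le\min(\varepsilon,1/11)$ and a large integer $m$. For the adjacency matrix $B$ of either graph, put
$$K=(1-5\eta)I-\eta B,\qquad A=K\otimes\frac1m\mathbf 1_m\mathbf 1_m^\top,\qquad h=0 .$$
This defines $G_n$ and $G_n'$. They have bounded degree. They have the same left limit, because every ball of fixed radius in either base graph is eventually a ball of the 6-regular tree.

The eigenvalues of $A$ are $0$ and the numbers $1-5\eta-\eta\lambda$, where $\lambda$ is an eigenvalue of $B$. Since $2\sqrt5<5$, they lie in $[0,1]$, except for the single eigenvalue $1+\eta$ of $A_n'$ that comes from $\lambda=-6$. The matrix $A-\Theta(A)$ has diagonal entries $(1-5\eta)/m$ and off-diagonal absolute row sums $O(m^{-2})$. So for large $m$ it is positive semidefinite, and $\theta(A_n')\le1+\eta$.

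Let $x$ be the vector of mean spins of the blocks. The Hamiltonian is $\frac m2x^\top Kx$. For $G_n$ we have $K\preceq I$. Since $\mathsf H(x_v)\le\log2-x_v^2/2$, this gives
$$F(G_n)\le\log2+\frac{\log(m+1)}m .$$
Choose a rational $x_0\in(0,1)$ with $\gamma:=\frac12(1+\eta)x_0^2+\mathsf H(x_0)-\log2>0$, and take $m$ with $m(1+x_0)/2\in\mathbb N$. For $G_n'$, keep only the configurations with $x=x_0$ on one side of the bipartition and $x=-x_0$ on the other. This gives
$$F(G_n')\ge\log2+\gamma-\frac{\log(m+1)}m .$$
For large $m$ the two bounds are separated. ∎

### Part (b)

We use Stieltjes' indeterminate moment problem. For $\omega\in\{0,1\}$, let $u=e^\xi$, where $\xi$ has density $(2\pi)^{-1/2}e^{-\xi^2/2}(1+\omega\sin2\pi\xi)$. Then
$$\mathbb E_\omega u^z=e^{z^2/2}\big(1+\omega e^{-2\pi^2}\sin2\pi z\big)\qquad(z\in\mathbb R). \tag{11}$$
Fix a typical i.i.d. sample $u_1,u_2,\dots$ from this law, and let $\mathbf u=(u_1,\dots,u_n)$. With $N=2n$, put
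$$A=\frac\alpha n\begin{pmatrix}0&\mathbf 1\mathbf u^\top\\ \mathbf u\mathbf 1^\top&0\end{pmatrix},\qquad h=\begin{pmatrix}b\mathbf 1\\0\end{pmatrix}.$$
Here $b\in(0,\varepsilon)$ and $0<\alpha e<\min(\varepsilon,1)$. Then $\|A\|\to\alpha e<\varepsilon$.

The density $t(X,G_n)$ is a sum over the proper 2-colourings of $X$. Each nonzero term is $\frac12\alpha^{|E(X)|}n^{|V(X)|-|E(X)|-1}$ times a power of $b$ and a product of empirical integer moments of $\mathbf u$. The exponent of $n$ is at most zero. By (11), both sequences are left-convergent with the same limit.

Sum over the second half of the spins. With $\psi_\omega(y)=\mathbb E_\omega\log2\cosh(yu)$, we get
$$2F(G_n)\to\Psi_\omega(b):=\max_{|x|\le1}\big\{bx+\mathsf H(x)+\psi_\omega(\alpha x)\big\}.$$
The function $\mathsf H(x)+\psi_\omega(\alpha x)$ is even, and its second derivative is at most $-1+\alpha^2e^2<0$. So the maximizer equals $\Psi_\omega'(b)$. It is continuous and strictly increasing in $b$, and it vanishes at $b=0$.

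Suppose that $\Psi_0=\Psi_1$ on $(0,\varepsilon)$. Then the maximizers agree, so $\psi_0=\psi_1$ on some interval $(0,y_0)$. For $y>0$,
$$\psi_\omega(y)=y\,e^{1/2}+\mathbb E_\omega\log(1+e^{-2yu}).$$
The right side is holomorphic in $\operatorname{Re}y>0$, because $\log(1+e^{-2w})$ is bounded on each sector $|\arg w|\le c<\pi/2$. Hence the last expectation is independent of $\omega$ for all $y>0$. Integrating it against $y^{-3/4}dy$ gives $\mathbb E_0u^{-1/4}=\mathbb E_1u^{-1/4}$, which contradicts (11). So the two limits differ for some $b\in(0,\varepsilon)$. ∎

## 7. Proof of Corollary 6

**Step 1: the Eulerian densities converge to limits that depend only on $\rho$.** The reduction follows an idea of Wang, Zhong and Fan [WZF]; see also [GJKP]. Allow each edge of a connected Eulerian multigraph to carry a power of $A$, and induct on the number of edges. With no edges the density is 1. Otherwise there are three cases.

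- *There is a loop.* Its weight is $(A^k)_{ii}=\int x^kd\rho+o(1)$, uniformly in $i$. By the Mingo–Speicher bound, replacing the loop by this constant changes the density by $o(1)$.
- *There is no loop, and some vertex has degree 2.* Summing over its label merges its two edges into one.
- *There is no loop, and all degrees are at least 4.* Then $|E|\ge2|V|$. Replace each $A^k$ by $A^k-(N^{-1}\operatorname{Tr}A^k)I$. By (2), the new density has modulus at most $N^{|V|-1-|E|/2+o(1)}\to0$. On expansion, it equals the original density plus a combination of densities in which at least one edge has been contracted. The coefficients are signed products of normalized traces.

In each case the resulting graphs are connected and Eulerian and have fewer edges. This completes the induction.

By (2) and $\int x\,d\rho=0$,
$$\|\Theta(A)-A\|\le\max_i|A_{ii}|+\max_i\sum_{j\ne i}|A_{ij}|^3\to0 .$$
So Theorem 1 applies, and $F(A,0)$ converges to a number $F_\rho$ that depends only on $\rho$.

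**Step 2: identification of $F_\rho$.** We use a planting argument. Let $\Delta$ be diagonal, with entries in $\operatorname{supp}\rho$ and empirical law tending to $\rho$. Let $A=O^\top\Delta O$, where $O$ has the Haar law $\mathbb P$. Then
$$\mathbb EZ=2^N\,\mathbb E\exp\big(\tfrac N2w^\top\Delta w\big),$$
with $w$ uniform on the unit sphere. The rank-one spherical integral asymptotics of Guionnet and Maïda [GM, Theorem 6] say that $N^{-1}\log\mathbb EZ$ tends to the right side of (3).

Let $\mathbb Q$ have density $Z/\mathbb EZ$ with respect to $\mathbb P$. Then
$$\mathbb P(Z>N^2\,\mathbb EZ)\le N^{-2},\qquad \mathbb Q(Z<N^{-2}\,\mathbb EZ)\le N^{-2}.$$
It suffices to show that (2) holds almost surely under both laws. A $\mathbb P$-typical sequence then shows that $F_\rho$ is at most the right side of (3), and a $\mathbb Q$-typical sequence shows the reverse inequality.

Both laws are mixtures of Haar laws conditioned on $Ov=w$, where $v\in\{\pm N^{-1/2}\}^N$ and $|w|_2=1$. For $\mathbb Q$ this holds because the term of $Z$ indexed by $\sigma$ depends only on $O\sigma$. Under such a conditional law, $A^k=U^\top BU$. Here $B$ is fixed with $\|B\|\le C^k$, and $U$ is Haar on the stabilizer of $v$.

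Let $e_i'$ be the projection of the basis vector $e_i$ onto $v^\perp$. Then
$$(A^k)_{ij}=(Ue_i')^\top B\,(Ue_j')+O(N^{-1/2}).$$
The first term has mean $\delta_{ij}N^{-1}\operatorname{Tr}B+O(N^{-1})$. By polarization and Lévy's concentration inequality on the sphere of $v^\perp$, it deviates from its mean by more than $N^{-1/2}\log N$ with probability $O(e^{-c_k\log^2N})$. A union bound over $i,j$ and the Borel–Cantelli lemma give (2). ∎
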